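\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Aexp}{\mathcal{A}_{\exp}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\ew}{\varnothing}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bphi}{\bm{\varphi}}
\newcommand{\bk}{\bm{\kappa}}
\newcommand{\ba}{\bm{\alpha}}
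\newcommand{\bth}{\bm{\theta}}
\newcommand{\sig}{\widehat{\mathbb{W}}}
\newcommand{\sh}{\sqcup\mkern-3mu\sqcup}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|_{\eps}}

\title{A short proof of the signature representation\\
of linear Volterra and delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abi Jaber, G\'erard and Huang showed that the solutions of linear stochastic
Volterra and delay equations are explicit convergent series in the signature of
time-augmented Brownian motion. We give a short, self-contained proof that treats
both equations at once, in any dimension of the noise and for all kernels of
exponential type. Its only estimate on the signature is that, in an exponentially
weighted norm, a coordinate of length $n$ has size at most $\eps^n$. The
stochastic equation is then read off from the algebraic one, with no use of the
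shuffle identity, the expected signature or a stochastic Fubini theorem.
\end{abstract}

\begin{description}
\item[Mathematics Subject Classification (2020):] 60L10, 60H20, 60H05
\item[Keywords:] Path signatures, stochastic Volterra equations, stochastic delay
equations, Bielecki norms.
\end{description}

\section{Introduction}

We give a short proof that the solutions of certain linear equations with memory,
\[
X_t=x+\int_0^t g_1(t,s,X)\dd s+\int_0^t g_2(t,s,X)\dd W_s ,
\]
are convergent series
\begin{equation}\label{eq:intro}
X_t=\langle\bl,\sig_t\rangle,\qquad \bl=\bp(\ew-\bq)^{-1},
\end{equation}
in the signature $\sig$ of $\widehat W_t=(t,W_t)$, where $\bp$ and $\bq$ are
explicit. This is the main result of Abi Jaber, G\'erard and Huang \cite{AGH}, who
establish it for two families of coefficients:
\begin{itemize}
\item \textbf{Volterra equations} \cite[Theorem 4.2]{AGH}:
$g_i=K_i(t-s)(a_i+b_iX_s)$, where $K_i$ is the Laplace transform of a measure
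whose moments grow at most geometrically.
\item \textbf{Delay equations} \cite[Theorem 4.4]{AGH}:
$g_i=a_i+b_iX_s+\int_0^sL_i(s-u)X_u\dd u$, where $L_i$ is a finite linear
combination of exponentials.
\end{itemize}
Both results, with all their conclusions, are special cases of
Theorem~\ref{thm:main} below. No result of \cite{AGH} is used in its proof.

To see the mechanism, take $X_t=x+\int_0^tK(t-s)X_s\dd W_s$. Let the letters
$\w1$ and $\w2$ stand for time and for $W$, and put
$\bk=\sum_nK^{(n)}(0)\w1^n$.

\medskip\noindent\textbf{The proof in three steps.}
\begin{enumerate}
\item \emph{Make integration small.} After discounting by $e^{-8t/\eps^2}$,
It\^o integration has norm at most $\eps/2$ and time integration has norm at most
$\eps^2/8$. By induction, a signature coordinate of length $n$ has norm at most
$\eps^n$. Since $\eps$ is arbitrary, every series whose coefficients grow at most
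geometrically converges.
\item \emph{Translate each operation.} By continuity, identities for single words
extend to such series. It\^o integration becomes
$\bl\mapsto\bl\w2-\frac12\bl|_{\w2}\w1$, where $\bl|_{\w2}$ keeps the words that
end in $\w2$ and deletes that letter. By Cauchy's formula for repeated integrals,
inserting the kernel $K(t-s)$ into an integral becomes right multiplication by
$\bk$.
\item \emph{Look at the last letter.} A geometric series solves
$\bl=x\ew+\bl(\w2-\frac12K(0)\w1)\bk$. The words ending in $\w2$ show that
$\bl|_{\w2}=K(0)\bl$. Hence
$\bl=x\ew+(\bl\w2-\frac12\bl|_{\w2}\w1)\bk$, which by step 2 is the equation for
$X$.
\end{enumerate}

\noindent\textbf{Comparison with the original proof.}
The formula \eqref{eq:intro}, the class $\Aexp$ of coefficients, and the idea of
solving a linear equation in the tensor algebra all come from \cite{AGH}. There,
convergence is obtained from factorial moment bounds, which rest on the shuffle
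identity, Fawcett's formula and Stirling's formula. It also requires a
submultiplicative majorant for these bounds and a calculus of domination by
shuffle exponentials \cite[Sections 3.2--3.4, Appendix B]{AGH}. Lemmas
\ref{lem:resolvent} and \ref{lem:estimate} replace all of this. The series is then
identified with the solution through an It\^o formula and a shuffle identity for
infinite series, a conjugation identity for shuffle exponentials and, in the
Volterra case, a stochastic Fubini theorem over the Laplace variable
\cite[Theorem 3.3, Sections 6--7, Appendices A and C]{AGH}.
Proposition~\ref{prop:calculus} and the last-letter argument replace this second
part. Besides the basic rules of stochastic integration, we need only Doob's
$L^2$ inequality. We do not reprove the finer moment bounds of \cite{AGH} or its
It\^o formula for general semimartingales, since the representation needs neither.

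\medskip\noindent\textbf{Related literature.}
The ingredients are classical. Exponentially weighted norms go back to Bielecki
\cite{Bie}. Encoding analytic kernels by powers of the time letter belongs to
Fliess's theory of generating series \cite{Fli}. Weighted $\ell^1$ norms on the
tensor algebra are used by Chevyrev and Lyons \cite{CL}, and more recently in
\cite{CCHH,Xod}. Convergence of series of iterated stochastic integrals was studied
by Ben Arous \cite{BA} and, for Fliess operators, by Duffaut Espinosa \cite{DE}.
Bounding such integrals by induction on the word is also standard
\cite[Chapter 5]{KP}. The closest precedent that we know for
Lemma~\ref{lem:estimate} is the recursive $L^2$ bound of Abi Jaber and Sotnikov
\cite[Appendix B]{AS} for the exponentially fading memory signature. There the
discount is part of the signature, while here it is a free parameter of the norm.

Among later works, \cite{ABS} builds on the growth condition of \cite{AGH}, and
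\cite{ABPR} proves convergence for a larger class of coefficients, with moment
bounds that again come from the shuffle identity and Fawcett's formula. The
expansions in \cite{HHPT,CHPP} use different signatures, with the kernel built into
the iterated integrals. Our contribution is to combine the classical ingredients
into a direct proof of \eqref{eq:intro}.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:prelim} fixes notation and treats the resolvent.
Section~\ref{sec:series} contains the estimate and the translation rules. The
representations are stated in Section~\ref{sec:rep}, and the main one is proved in
Section~\ref{sec:proof}. The third representation in \cite{AGH}, for Gaussian
Volterra processes, is independent of the other two. For completeness we prove it
in Section~\ref{sec:gauss}.

\section{Preliminaries}\label{sec:prelim}

Fix $T>0$ and $d\ge2$. Throughout, $i$ ranges over $\{1,\dots,d\}$, $j$ ranges
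over $\{2,\dots,d\}$, and $\eps\in(0,1]$.

\subsection{Words and series}

Let $V$ be the set of words in the letters $\w1,\dots,\w d$, with empty word $\ew$
and length $|\w v|$. Formal series $\bphi=\sum_{\w v\in V}\bphi^{\w v}\w v$ with
real coefficients are multiplied by concatenation. Their \emph{projections} are
$\bphi|_{\w i}:=\sum_{\w v}\bphi^{\w{vi}}\w v$, and
$\bphi|_{\w{jj}}:=(\bphi|_{\w j})|_{\w j}$. Set
\[
\Aexp:=\bigl\{\bphi:\text{ for some }C>0,\ |\bphi^{\w v}|\le C^{|\w v|+1}
\text{ for all }\w v\bigr\},
\qquad
\|\bphi\|_\eps:=\sum_{\w v}|\bphi^{\w v}|\,\eps^{|\w v|}.
\]
As there are $d^n$ words of length $n$, we have $\bphi\in\Aexp$ if and only if
$\|\bphi\|_\eps<\infty$ for some $\eps$, and then for every smaller one.

\begin{remark}
Shuffle exponentials appear below only as notation, to match \cite{AGH}. The
shuffle product of $n$ letters is the sum of their $n!$ orderings. So for a linear
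combination $\bm b$ of letters, $e^{\sh\bm b}:=\sum_n\bm b^{\sh n}/n!$ is simply
$\sum_n\bm b^n$. In particular the coefficient of $\w v$ in
$Ce^{\sh C(\w1+\dots+\w d)}$ is $C^{|\w v|+1}$, and $\Aexp$ is the class of
\cite[Section 3.4]{AGH}.
\end{remark}

\subsection{The resolvent}

If $\bq^{\ew}=0$, then $(\ew-\bq)^{-1}:=\sum_{n\ge0}\bq^n$ is a finite sum in each
coordinate, and $\bl=\bp(\ew-\bq)^{-1}$ satisfies $\bl=\bp+\bl\bq$.

\begin{lemma}\label{lem:resolvent}
$\Aexp$ is an algebra, stable under projections. If $\bq\in\Aexp$ and
$\bq^{\ew}=0$, then $(\ew-\bq)^{-1}\in\Aexp$.
\end{lemma}

\begin{proof}
Lengths add under concatenation, so
$\|\bl\bphi\|_\eps\le\|\bl\|_\eps\|\bphi\|_\eps$ and
$\|\bphi|_{\w i}\|_\eps\le\eps^{-1}\|\bphi\|_\eps$. The power series
$\eps\mapsto\|\bq\|_\eps$ converges near $0$ and has no constant term. Hence
$\|\bq\|_\eps<1$ for small $\eps$, and then $\sum_n\|\bq^n\|_\eps<\infty$.
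\end{proof}

\subsection{The Brownian signature}

Let $(W^2,\dots,W^d)$ be a standard Brownian motion on a filtered probability
space satisfying the usual conditions, and put
$\widehat W_t=(t,W^2_t,\dots,W^d_t)$. Identities between continuous processes are
meant up to indistinguishability on $[0,T]$. For a continuous adapted process $X$,
write
\[
X^*_t:=\sup_{s\le t}|X_s|,\qquad (I_iX)_t:=\int_0^tX_s\dd\widehat W^i_s .
\]
Thus $I_1$ is time integration and the $I_j$ are It\^o integrals.

The signature is defined by $\sig^{\ew}=1$ and the Stratonovich integrals
$\sig^{\w{vi}}_t=\int_0^t\sig^{\w v}_s\circ\mathrm{d}\widehat W^i_s$. Whenever the
sum converges, we write
\[
S(\bphi)_t:=\langle\bphi,\sig_t\rangle=\sum_{\w v}\bphi^{\w v}\sig^{\w v}_t .
\]
The covariation $[S(\w v),W^j]$ equals $I_1S(\w u)$ if $\w v=\w{uj}$, and vanishes
if $\w v$ does not end in $\w j$. In It\^o form the definition therefore reads
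\begin{equation}\label{eq:rec}
S(\w{v1})=I_1S(\w v),\qquad
S(\w{vj})=I_jS(\w v)+\tfrac12I_1S(\w v|_{\w j}).
\end{equation}

The conclusions in \cite{AGH} refer to two more classes. Let
$\|\bphi\|_t^{\A}:=\sum_n\bigl|\sum_{|\w v|=n}\bphi^{\w v}\sig_t^{\w v}\bigr|$.
Then $\bphi\in\A$ means that, almost surely, $\|\bphi\|^{\A}_t<\infty$ for all
$t\le T$. Further, $\bphi\in\I(\widehat W)$ means that $\bphi$, $\bphi|_{\w1}$,
$\bphi|_{\w j}$ and $\bphi|_{\w{jj}}$ lie in $\A$, and that
$\|\bphi|_{\w1}\|^{\A}_t$, $(\|\bphi|_{\w j}\|^{\A}_t)^2$ and
$\|\bphi|_{\w{jj}}\|^{\A}_t$ are almost surely integrable over $[0,T]$.

\subsection{Kernels}

A kernel $K$ is of \emph{exponential type} if $K(t)=\sum_{n\ge0}k_nt^n/n!$ with
$|k_n|\le M^{n+1}$ for some $M>0$. For such a kernel and a continuous process $F$,
set
\[
\bk(K):=\sum_{n\ge0}k_n\w1^n\in\Aexp,\qquad
(K\star F)_t:=K(0)F_t+\int_0^tK'(t-s)F_s\dd s .
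\]
If $X$ is continuous and adapted, then $K\star I_iX$ is continuous, and
integration by parts gives, for each $t$,
\begin{equation}\label{eq:ibp}
(K\star I_iX)_t=\int_0^tK(t-s)X_s\dd\widehat W^i_s\quad\text{a.s.}
\end{equation}

\section{Infinite series in the signature}\label{sec:series}

\subsection{A geometric bound}

Let $\HH$ be the Banach space of continuous adapted processes with
$\|X_T^*\|_{L^2}<\infty$. For each $\eps$, an equivalent norm on $\HH$ is
\[
\tn{X}:=\sup_{t\le T}e^{-\lambda t}\|X^*_t\|_{L^2},\qquad\lambda:=8/\eps^2 .
\]

\begin{lemma}\label{lem:estimate}
For $X\in\HH$ and $\w v\in V$,
\[
\tn{I_1X}\le\frac{\eps^2}{8}\tn{X},\qquad
\tn{I_jX}\le\frac{\eps}{2}\tn{X},\qquad
\tn{S(\w v)}\le\eps^{|\w v|}.
\]
\end{lemma}

\begin{proof}
Suppose $\tn{X}\le1$, so that $\|X_s\|_{L^2}\le e^{\lambda s}$. Minkowski's
inequality, and Doob's inequality with It\^o's isometry, give respectively
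\[
\|(I_1X)^*_t\|_{L^2}\le\int_0^te^{\lambda s}\dd s\le\frac{\eps^2}{8}e^{\lambda t},
\qquad
\|(I_jX)^*_t\|_{L^2}\le2\Bigl(\int_0^te^{2\lambda s}\dd s\Bigr)^{1/2}
\le\frac{\eps}{2}e^{\lambda t}.
\]
The third bound holds for $\ew$. Assume it for all words of length at most $n$,
and let $|\w v|=n$. As $\w v|_{\w j}$ is zero or a word of length $n-1$,
\eqref{eq:rec} yields
\[
\tn{S(\w{v1})}\le\frac{\eps^2}{8}\eps^n\le\eps^{n+1},\qquad
\tn{S(\w{vj})}\le\frac\eps2\eps^n+\frac{\eps^2}{16}\eps^{n-1}\le\eps^{n+1}.
\qedhere
\]
\end{proof}

\begin{remark}
The usual factorial decay is contained in the freedom to choose $\eps$. For
$|\w v|=n\ge16T$, the choice $\eps^2=16T/n$ gives
$\|S(\w v)^*_T\|_{L^2}\le(16eT/n)^{n/2}$. We shall not need this.
\end{remark}

\subsection{Integration and convolution}

\begin{proposition}\label{prop:calculus}
Let $\bphi\in\Aexp$.
\begin{enumerate}[label=\normalfont(\textbf{\roman*})]
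\item The series $S(\bphi)$ converges in $\HH$ and, almost surely, absolutely and
uniformly on $[0,T]$. Moreover $\tn{S(\bphi)}\le\|\bphi\|_\eps$, and $\bphi$
belongs to $\A$ and to $\I(\widehat W)$.
\item $S(\bphi\w1)=I_1S(\bphi)$ and
$S\bigl(\bphi\w j-\frac12\bphi|_{\w j}\w1\bigr)=I_jS(\bphi)$.
\item $S(\bphi\,\bk(K))=K\star S(\bphi)$ for every kernel $K$ of exponential type.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\eps$ with $\|\bphi\|_\eps<\infty$.

(i) By Lemma~\ref{lem:estimate},
$\sum_{\w v}|\bphi^{\w v}|\,\tn{S(\w v)}\le\|\bphi\|_\eps$. This gives convergence
in $\HH$ and the norm bound. It also shows that the random variable
$\sum_{\w v}|\bphi^{\w v}|S(\w v)^*_T$ lies in $L^2$, so it is almost surely
finite. This gives the pathwise convergence and
$\sup_{t\le T}\|\bphi\|^{\A}_t<\infty$ a.s. The same applies to the projections of
$\bphi$, whence $\bphi\in\I(\widehat W)$.

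(ii) For finite sums of words these identities are \eqref{eq:rec}. By (i) and the
bounds in Lemmas~\ref{lem:resolvent} and~\ref{lem:estimate}, each side is a
continuous linear function of $\bphi$, from $\|\cdot\|_\eps$ to $\tn{\cdot}$.
Since $\bphi$ is the $\|\cdot\|_\eps$-limit of its truncations, the identities
hold for $\bphi$.

(iii) Decrease $\eps$ so that $M\eps<1$, and put $F=S(\bphi)$. The series
$\bphi\,\bk(K)=\sum_nk_n\bphi\w1^n$ converges in $\|\cdot\|_\eps$. By (i), (ii) and
Cauchy's formula for repeated integrals,
\[
S(\bphi\,\bk(K))=\sum_{n\ge0}k_nI_1^nF
=k_0F+\sum_{n\ge1}\int_0^{\cdot}k_n\frac{(\cdot-s)^{n-1}}{(n-1)!}F_s\dd s
\qquad\text{in }\HH.
\]
The Taylor series of $K'$ converges uniformly on $[0,T]$, so the right-hand side
is $K\star F$.
\end{proof}

\section{Signature representations}\label{sec:rep}

\subsection{One equation for both cases}

Let $x,a_i,b_i\in\R$ and let $K_i,L_i$ be kernels of exponential type. Consider
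\begin{equation}\label{eq:main}
X_t=x+\sum_{i=1}^d\int_0^tK_i(t-s)
\Bigl(a_i+b_iX_s+\int_0^sL_i(s-u)X_u\dd u\Bigr)\dd\widehat W^i_s .
\end{equation}
A \emph{solution} is a continuous adapted process that satisfies \eqref{eq:main}
almost surely for each $t\le T$. Put $\bth_1:=\w1$,
$\bth_j:=\w j-\frac12b_jK_j(0)\w1$, and
\begin{equation}\label{eq:pq}
\bp:=x\ew+\sum_{i=1}^da_i\,\bth_i\,\bk(K_i),\qquad
\bq:=\sum_{i=1}^d\bigl(b_i\ew+\w1\bk(L_i)\bigr)\,\bth_i\,\bk(K_i).
\end{equation}

\begin{theorem}\label{thm:main}
The series $\bp$, $\bq$ and $\bl:=\bp(\ew-\bq)^{-1}$ belong to $\Aexp$, to $\A$
and to $\I(\widehat W)$. Equation \eqref{eq:main} has a unique solution $X$, and
almost surely
\[
X_t=\langle\bl,\sig_t\rangle\quad\text{for all }t\le T .
\]
The series converges in $\HH$ and, almost surely, absolutely and uniformly on
$[0,T]$.
\end{theorem}

The proof is in Section~\ref{sec:proof}. In the rest of this section $d=2$ and
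$W=W^2$. The same substitutions with general $d$ give the multidimensional
formulas of \cite[Remarks 4.6 and 4.8]{AGH}.

\subsection{Linear Volterra equations}

\begin{corollary}[{\cite[Theorem 4.2]{AGH}}]
Let $\mu_1,\mu_2$ be finite measures on $[0,\infty)$ such that
$\int r^n\mu_i(\mathrm{d}r)\le M^n$ for some $M>0$ and all $n\ge1$. Set
$K_i(t)=\int e^{-rt}\mu_i(\mathrm{d}r)$ and
$\bk_i=\int e^{\sh(-r\w1)}\mu_i(\mathrm{d}r)$, the latter integral being taken
coordinatewise. Then the conclusions of Theorem~\ref{thm:main} hold for
\[
Y_t=y+\int_0^tK_1(t-s)(a_1+b_1Y_s)\dd s+\int_0^tK_2(t-s)(a_2+b_2Y_s)\dd W_s,
\]
with
\begin{align*}
\bp&=y\ew+a_1\w1\bk_1+a_2\bigl(\w2-\tfrac12b_2K_2(0)\w1\bigr)\bk_2,\\
\bq&=b_1\w1\bk_1+b_2\bigl(\w2-\tfrac12b_2K_2(0)\w1\bigr)\bk_2 .
\end{align*}
\end{corollary}

\begin{proof}
The moment bound allows us to integrate the series of $e^{-rt}$ term by term. So
$K_i$ is of exponential type, with $k_n=\int(-r)^n\mu_i(\mathrm{d}r)$, and
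$\bk(K_i)=\bk_i$. Take $L_i=0$ in \eqref{eq:main} and \eqref{eq:pq}.
\end{proof}

\subsection{Linear delay equations}

\begin{corollary}[{\cite[Theorem 4.4]{AGH}}]
Let $L_i(t)=\sum_{k=1}^{n_i}w_i^ke^{x_i^kt}$ with real $w_i^k,x_i^k$, and set
$\bk_i=\sum_{k=1}^{n_i}w_i^ke^{\sh x_i^k\w1}$. Then the conclusions of
Theorem~\ref{thm:main} hold for the equation $Z_0=z$,
\[
\mathrm{d}Z_t=\Bigl(a_1+b_1Z_t+\int_0^tL_1(t-s)Z_s\dd s\Bigr)\dd t
+\Bigl(a_2+b_2Z_t+\int_0^tL_2(t-s)Z_s\dd s\Bigr)\dd W_t,
\]
with
\begin{align*}
\bp&=z\ew+\bigl(a_1-\tfrac12a_2b_2\bigr)\w1+a_2\w2,\\
\bq&=\bigl(b_1-\tfrac12b_2^2\bigr)\w1+b_2\w2
+\bigl(\w1\bk_1-\tfrac12b_2\w1\bk_2\bigr)\w1+\w1\bk_2\w2 .
\end{align*}
\end{corollary}

\begin{proof}
Each $L_i$ is of exponential type and $\bk(L_i)=\bk_i$. Take $K_i\equiv1$, so that
$\bk(K_i)=\ew$, and expand \eqref{eq:pq}.
\end{proof}

\subsection{Gaussian Volterra processes}

Here the kernel may be singular at $0$, and the coefficients depend on time.

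\begin{theorem}[{\cite[Theorem 4.5]{AGH}}]\label{thm:gauss}
Let $K\in L^2(0,T)$ be infinitely differentiable on $(0,T]$. Assume that
\[
G(t):=\sum_{n\ge0}|K^{(n)}(t)|\frac{t^{n+1/2}}{n!\sqrt{2n+1}}
\]
is finite for every $t\in(0,T]$ and integrable over $(0,T]$. Put $\bl_0=0$ and
$\bl_t=\sum_n(-1)^nK^{(n)}(t)\w1^n\w2$ for $t>0$. Then, for each $t\le T$, almost
surely $\langle\bl_t,\sig_t\rangle$ converges absolutely and equals
$\int_0^tK(t-s)\dd W_s$.
\end{theorem}

The proof is in Section~\ref{sec:gauss}. It does not need the additional
square-integrability condition on the Taylor series that is imposed in \cite{AGH}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By \eqref{eq:ibp}, a continuous adapted process $X$ is a solution if and only if
\begin{equation}\label{eq:op}
X=x+\sum_{i=1}^dK_i\star I_i\bigl(a_i+b_iX+L_i\star I_1X\bigr).
\end{equation}

\noindent\textbf{The series is a solution.}
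No $\bth_i$ has a constant term, so $\bq^{\ew}=0$. By Lemma~\ref{lem:resolvent},
$\bp,\bq,\bl\in\Aexp$. Proposition~\ref{prop:calculus}(i) then gives the stated
convergence and the membership in $\A$ and $\I(\widehat W)$. Put $X:=S(\bl)$. The
identity $\bl=\bp+\bl\bq$ reads
\begin{equation}\label{eq:alg}
\bl=x\ew+\sum_{i=1}^d\ba_i\,\bth_i\,\bk(K_i),\qquad\text{where}\quad
\ba_i:=a_i\ew+b_i\bl+\bl\w1\bk(L_i)\in\Aexp .
\end{equation}
Fix $j\ge2$. All nonempty words in $\bk(K_i)$ end in $\w1$, and $\w j$ occurs in
$\bth_i$ only for $i=j$. So the part of the first right-hand side in
\eqref{eq:alg} that ends in $\w j$ is $K_j(0)\ba_j\w j$, that is,
$\bl|_{\w j}=K_j(0)\ba_j$. All words in $\bl\w1\bk(L_j)$ end in $\w1$, so
\[
\ba_j|_{\w j}=b_j\bl|_{\w j}=b_jK_j(0)\ba_j,
\qquad\text{and therefore}\qquad
\ba_j\bth_j=\ba_j\w j-\tfrac12\ba_j|_{\w j}\w1 .
\]
Since also $\ba_1\bth_1=\ba_1\w1$, Proposition~\ref{prop:calculus}(ii) gives
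$S(\ba_i\bth_i)=I_iS(\ba_i)$ for every $i$. Applying $S$ to \eqref{eq:alg} and
using Proposition~\ref{prop:calculus}(ii) and (iii), we obtain
\[
X=x+\sum_{i=1}^dK_i\star I_iS(\ba_i),\qquad
S(\ba_i)=a_i+b_iX+L_i\star I_1X .
\]
This is \eqref{eq:op}.

\medskip\noindent\textbf{Uniqueness.}
This is standard, and it also follows from Lemma~\ref{lem:estimate}. Let
$RF:=\sum_iK_i\star I_i(b_iF+L_i\star I_1F)$. As
$(K\star F)^*_t\le\bigl(|K(0)|+\int_0^T|K'|\bigr)F^*_t$, the lemma gives
$\tn{RF}\le C\eps\tn{F}$ on $\HH$, with $C$ independent of $\eps$. The difference
$D$ of two solutions satisfies $D=RD$ and $D_0=0$. Let $F\in\HH$ be $D$ stopped
when $|D|$ first reaches a level $m>0$. Up to that time $F=RF$, and afterwards $F$
is constant. Hence $F^*\le(RF)^*$ and $\tn{F}\le C\eps\tn{F}$. Choosing $C\eps<1$
gives $F=0$, and letting $m\to\infty$ gives $D=0$. \qed

\section{Proof of Theorem~\ref{thm:gauss}}\label{sec:gauss}

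As in \cite[Section 8]{AGH}, we integrate the Taylor series of the kernel term by
term. We add the verification that this series converges to the kernel.

Fix $t\in(0,T]$ and let $f_n(s)=K^{(n)}(t)(-s)^n/n!$. By \eqref{eq:rec}, the $n$th
term of $\langle\bl_t,\sig_t\rangle$ is $\int_0^tf_n\dd W$. Since
$\sum_n\|f_n\|_{L^2(0,t)}=G(t)<\infty$, It\^o's isometry shows that the series
converges absolutely, almost surely and in $L^2$. Its sum is $\int_0^tf\dd W$,
where $f=\sum_nf_n$ in $L^2(0,t)$.

It remains to identify $f$. Let $0<s<t$ and $u=t-s$. For $r\in[u,t]$ we have
$r-u\le rs/t$ and $|K^{(n)}(r)|\le n!\sqrt{2n+1}\,r^{-n-1/2}G(r)$. Taylor's formula
with integral remainder therefore gives, for $n\ge1$,
\[
\Bigl|K(u)-\sum_{m<n}f_m(s)\Bigr|
\le\int_u^t|K^{(n)}(r)|\frac{(r-u)^{n-1}}{(n-1)!}\dd r
\le\frac{n\sqrt{2n+1}}{u^{3/2}}\Bigl(\frac st\Bigr)^{n-1}\int_0^TG(r)\dd r .
\]
The right-hand side tends to $0$, so $f(s)=K(t-s)$ for almost every $s$. \qed

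\end{document}
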